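\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Co}{\mathrm{Co}_0}
\newcommand{\Mat}{\mathrm{M}_{24}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\Gol}{\mathcal{G}}
\newcommand{\Hex}{\mathcal{H}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ps}{\par\smallskip}

\newtheorem{theointro}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{fact}[lemm]{Fact}

\begin{document}

\title[Frames and Siegel modular forms of weight $13$]{Frames of the Leech lattice and Siegel modular forms of weight $13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

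\begin{abstract}
Chenevier and Ta\"ibi computed a nonzero Fourier coefficient of each of the four weight $13$ Siegel theta series attached to the invariant alternating forms on the Leech lattice. We give a short proof of their formula. The embeddings which contribute to the coefficient are put in a normal form, orientation included, by means of Conway's frames and of the hexacode. No classification of lattices and no determination of their isometry groups is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Lambda$ be the Leech lattice and $\Co$ its isometry group. A character computation of Chenevier \cite[\S 1]{Che} shows that for $g=8,12,16$ and $24$ the $\Co$-invariant alternating $g$-forms on $\Lambda\otimes\R$ make up a line. Let $\omega_g$ be a generator, normalized up to sign as in \S\ref{secforms}. Writing $v\cdot v$ for the Gram matrix of $v\in\Lambda^g$, we obtain a cuspform of weight $13$ for $\mathrm{Sp}_{2g}(\Z)$,
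\[ \rmF_g=\sum_{v\in\Lambda^g}\omega_g(v)\,q^{\frac{v\cdot v}{2}}. \]
Chenevier and Ta\"ibi showed in \cite{CT2} that these four series account for all the Siegel modular forms of weight $13$ and level $1$. In \cite{CT} they proved by lattice theory that none of them vanishes. This note gives a simpler proof of the main theorem of \cite{CT}, which we now recall.\ps

If $Q$ is an even lattice of rank $g$ with basis $u=(u_1,\dots,u_g)$, the coefficient of $q^{\frac{u\cdot u}{2}}$ in $\rmF_g$ is
\begin{equation}\label{coeff}
a_Q(\rmF_g)=\sum_{\iota}\omega_g(\iota u_1,\dots,\iota u_g),
\end{equation}
where $\iota$ runs over the isometric embeddings $Q\to\Lambda$. Up to sign, it does not depend on $u$. Set $\rmQ_{24}=\Lambda$. For $g=8,12,16$, let $\rmQ_g$ be the even lattice of rank $g$ without roots whose discriminant group is $(\Z/5\Z)^4$, $(\Z/3\Z)^6$, $(\Z/5\Z)^4$ respectively.

\begin{theointro}[{\cite[Thm.~2]{CT}}]\label{mainthm}
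Let $g$ be $8$, $12$, $16$ or $24$, and let $\mathrm{n}_g$ be the number of isometric embeddings $\rmQ_g\to\Lambda$. Then
\[ a_{\rmQ_g}(\rmF_g)=\pm\,\mathrm{n}_g\,\mathrm{e}_g\neq 0, \]
with $\mathrm{e}_8=\mathrm{e}_{16}=5$, $\mathrm{e}_{12}=18$ and $\mathrm{e}_{24}=1$.
\end{theointro}

The main difficulty is to show that all the terms of \eqref{coeff} are equal, signs included. In \cite[\S 3]{CT} this comes from an intrinsic study of the lattices. They are classified through their overlattices, the maps from their isometry groups to those of their discriminant forms are determined, spinor norms are used to exclude isometries of determinant $-1$, and the embeddings are then obtained by gluing.\ps

We work instead with a given embedding $\iota$, and use it to choose coordinates on $\Lambda$. For $g=8$ and $12$, the lattice $\rmQ_g$ contains $g/2$ orthogonal vectors of norm $8$ which are congruent modulo $2$. Their images belong to one of Conway's frames, and in that frame the congruences defining $\Lambda$ force the shape of $\iota$. Up to $\Co$, all that $\iota$ can do is to permute $g/2$ \emph{pairs} of basis vectors, and such a permutation is even. For $g=16$, the embedding provides an element of order $5$ of $\Co$ which stabilizes a frame, and we conclude by Sylow's theorem and the sign of a Pfaffian.\ps

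Besides the existence of $\omega_g$, which the statement presupposes, the proof uses only the textbook facts listed in \S\ref{secforms}. In \S\S\ref{secfixed}--\ref{secemb} we construct lattices $\rmQ_g$ with the invariants above and prove the theorem for them. That these invariants determine $\rmQ_g$ plays no role in the argument. We deduce it afterwards in \S\ref{secuniq}, so that no result of \cite{CT} is assumed. We do not return to the value of $\mathrm{n}_g$ or to the $\mathrm{L}$-functions of the $\rmF_g$, which are separate results of that paper.\ps

Let us finally indicate what comes from earlier work. The realization of $\rmQ_g$ by means of elements of $\Mat$ is the one of \cite[\S 2]{CT}. So is the evaluation of a single term of \eqref{coeff}, except that for $g=12$ the hexacode replaces a study of the Mathieu group $\mathrm{M}_{12}$. These lattices are among the fixed point lattices, and their orthogonals, studied by Harada and Lang \cite{HL} and classified with a computer by H\"ohn and Mason \cite{HM}. The two of determinant $5^4$, and their uniqueness, were also studied by Griess and Lam \cite{GL}. The use of frames to conjugate a subgroup of $\Co$ into the monomial group goes back to Conway and to Curtis \cite{Cur} (see also \cite[Prop.~3.1]{HM}). Our Lemma \ref{order5}, which can be read off from the known conjugacy classes of $\Co$, is an easy instance of it. Extending by the identity an isometry which is trivial on the discriminant group is a standard device \cite{Nik}, \cite[Lemma 2.2]{HM}.

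\bigskip
\begin{center}{\sc Notations and terminology}\end{center}

Lattices are positive definite. The \emph{norm} of a vector $v$ is $v\cdot v$, and a \emph{root} is a lattice vector of norm $2$. The dual of a lattice $L$ is $L^\sharp$. If $L$ is even, $\res L$ is the discriminant group $L^\sharp/L$ with the quadratic form $\frac{x\cdot x}{2}\bmod\Z$. Isometric embeddings are not assumed to be primitive, and are extended to real vector spaces by linearity. The sum of two subsets of a set is their symmetric difference.

{\small\tableofcontents}

\section{The hexacode, the Leech lattice and the forms $\omega_g$}\label{secforms}

The facts recalled without proof in this section may be found in \cite[Ch.~10 \& 11]{splag} and \cite[\S\S 5.2 \& 5.4]{Wil}.\ps

The \emph{hexacode} is a $3$-dimensional subspace $\Hex\subset\F_4^6$ whose nonzero words are $45$ words of weight $4$ and $18$ words of weight $6$. In particular, the projection of $\Hex$ to any three coordinates is bijective. Let $A$ be the group of monomial transformations of $\F_4^6$ preserving $\Hex$. Its action on the six coordinate positions identifies $A/\F_4^\times$ with the alternating group $\mathfrak{A}_6$.

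\begin{lemm}\label{hexa}
The stabilizer in $A$ of the first position is transitive on the $18$ words of weight $6$.
\end{lemm}

\begin{proof}
These words span six lines, on which the stabilizer acts through $\mathfrak{A}_5$. As $\mathfrak{A}_5$ has no subgroup of index $2$, $3$ or $4$, it is enough to show that none of these lines $\F_4h$ is fixed. Otherwise the cycle $(4\,5\,6)$ lifts to an element $m\in A$ with $mh=h$. Since $h_1h_2h_3\neq0$, this element leaves the first three coordinates of every word unchanged, so it is the identity on $\Hex$. But it moves any word $h'$ with $h'_4=0$ and $h'_5\neq0$.
\end{proof}

Set $\Omega=\{1,\dots,6\}\times\F_4$. Its \emph{columns} are the sets $T_j=\{j\}\times\F_4$, and we write $[h]=\{(j,h_j):1\leq j\leq 6\}$ for the graph of $h\in\F_4^6$. The \emph{Golay code} $\Gol$ consists of the subsets $S\subset\Omega$ such that the six integers $|S\cap T_j|$ have the parity of $|S\cap[0]|$, and such that the word $(\sum_{(j,a)\in S}a)_{1\leq j\leq 6}$ is in $\Hex$. Thus $\Gol$ contains the $T_i+T_j$, and we have
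\begin{equation}\label{graphs}
T_1+[h]\in\Gol\iff h\in\Hex\iff[0]+[h]\in\Gol.
\end{equation}
The code $\Gol$ is self-dual and its words have size $0$, $8$, $12$, $16$ or $24$. Those of size $8$ are the \emph{octads}, and five distinct points lie in exactly one octad. So a $4$-element set $U$ lies in five octads $U\cup S$, and the five sets $S$ partition $\Omega\smallsetminus U$. For $U=T_1$ they are the other columns.\ps

The group $\Mat$ of permutations of $\Omega$ preserving $\Gol$ is $5$-transitive, consists of even permutations, and has order $24\cdot23\cdot22\cdot21\cdot20\cdot48$. It is transitive on the words of any given size. It contains the translations $(j,a)\mapsto(j,a+h_j)$ with $h\in\Hex$, as well as the group $A$, acting on $\Omega$ in such a way that $m[h]=[mh]$.\ps

Let $V$ be the Euclidean space with orthonormal basis $(\nu_x)_{x\in\Omega}$. The coefficients of a vector in this basis are its \emph{entries}, and we set $\nu_S=\sum_{x\in S}\nu_x$. The Leech lattice $\Lambda\subset V$ is defined as follows: $\sqrt8\,\Lambda$ is the set of vectors with integer entries $a_x$ such that
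\begin{itemize}
\item[(L1)] the $a_x$ all have the same parity $\epsilon\in\{0,1\}$, and $\sum_x a_x\equiv4\epsilon\bmod 8$;
\item[(L2)] for each $k$, the set of $x$ with $a_x\equiv k\bmod4$ is in $\Gol$.
\end{itemize}
It is even, unimodular and has no root. It is preserved by the group $N=\Gol\rtimes\Mat$, in which a word $S\in\Gol$ acts by changing the signs of the entries indexed by $S$.

\begin{fact}[{Conway, \cite[Ch.~10, \S 3]{splag}}]\label{frames}
Each nonzero class of $\Lambda/2\Lambda$ contains a vector of norm $4$, $6$ or $8$, and $\Co$ is transitive on the vectors of norm $8$. The $48$ vectors $\pm\sqrt8\,\nu_x$ (the standard \emph{frame}) are all the vectors of norm $8$ in one class, and the stabilizer of this class in $\Co$ is $N$.
\end{fact}

Consider now a nonzero $\Co$-invariant alternating $g$-form $\omega_g$ on $V$, and a $g$-element set $S=\{s_1,\dots,s_g\}\subset\Omega$. By invariance under sign changes, $\omega_g(\nu_{s_1},\dots,\nu_{s_g})$ vanishes unless $S$ meets every word of $\Gol$ evenly, that is, unless $S\in\Gol$. As $\Mat$ is transitive on the words of size $g$, we may scale $\omega_g$ so that
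\begin{equation}\label{normal}
\omega_g(\nu_{s_1},\dots,\nu_{s_g})=
\begin{cases}\pm1&\text{if }S\in\Gol,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This fixes $\omega_g$ up to sign, and is the normalization of \cite[\S 1]{CT}.

\section{Fixed point lattices of elements of order $3$ and $5$}\label{secfixed}

From now on, $(r,p)$ is either $(4,5)$ or $(6,3)$. In both cases we have $r+rp=24$ and $(r-1)+p=8$.

\begin{defi}
An \emph{$r$-pattern} is a sequence $P=(x_1,Z_1,\dots,x_r,Z_r)$, where $U=\{x_1,\dots,x_r\}$ is a set of $r$ points of $\Omega$ and the $Z_i$ are $p$-element sets partitioning $\Omega\smallsetminus U$, such that each $O_i=(U\smallsetminus\{x_i\})\cup Z_i$ is an octad. We set
\[ \nu_P=(\nu_{x_1},\nu_{Z_1},\dots,\nu_{x_r},\nu_{Z_r})\in V^{2r}. \]
To \emph{renumber} $P$ is to permute the pairs $(x_i,Z_i)$.
\end{defi}

We fix an element $c\in\Mat$ of order $p$ whose fixed points and cycles form an $r$-pattern $P$. For $p=3$ we take a scalar of order $3$ in $A$, so that $x_j=(j,0)$, $Z_j=T_j\smallsetminus\{x_j\}$ and $O_j=T_j+[0]$.

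For $p=5$ any element of order $5$ will do. Indeed, the pointwise stabilizer of five points has order $48$, so $c$ has four fixed points and four cycles of length $5$. The octad containing such a cycle is stable under $c$, so its three other points are fixed. Two cycles cannot give the same three points, as $\Gol$ has no word of size $10$.\ps

Let $Q$ be the lattice of fixed vectors of $c$ in $\Lambda$, and $Q^\perp$ its orthogonal in $\Lambda$. Both are even and without roots, and $\nu_P$ is a basis of $Q\otimes\R$ with Gram determinant $p^r$.

\begin{lemm}\label{residue}
The groups $\res Q$ and $\res Q^\perp$ are isomorphic to $(\Z/p\Z)^r$, and $c$ acts trivially on both.
\end{lemm}

\begin{proof}
As $Q$ and $Q^\perp$ are primitive in the unimodular lattice $\Lambda$, the orthogonal projections induce $c$-equivariant group isomorphisms from $\Lambda/(Q\oplus Q^\perp)$ to $\res Q$ and to $\res Q^\perp$. So it suffices to consider $\res Q$, on which $c$ is trivial. The projection $\Lambda\to Q^\sharp$ is $\frac1p(1+c+\dots+c^{p-1})$, hence $p$ kills $\res Q$. Moreover $Q$ lies between the lattices with bases $\sqrt8\,\nu_P$ and $\nu_P/\sqrt8$, so $|\res Q|$ is $p^r$ up to a power of $2$.
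\end{proof}

We may therefore set $\rmQ_{12}=Q$ for $p=3$, and $\rmQ_8=Q$, $\rmQ_{16}=Q^\perp$ for $p=5$. The next proposition is proved in \S\ref{secemb}.

\begin{prop}\label{key}
Let $g$ be $8$, $12$, $16$ or $24$. For any isometric embedding $\iota:\rmQ_g\to\Lambda$, there is $\gamma\in\Co$ such that $\gamma\circ\iota$ is an automorphism of $\rmQ_g$ of determinant $1$.
\end{prop}

It reduces Theorem \ref{mainthm} to the evaluation of a single term.

\begin{lemm}\label{values}
If $u$ is a basis of $\rmQ_g$, we have $\omega_g(u)=\pm\,\mathrm{e}_g$.
\end{lemm}

\begin{proof}
For $g=24$ this is the unimodularity of $\Lambda$. For $g=8$ and $12$, the bases $u$ and $\nu_P$ have the same Gram determinant, so $\omega_g(u)=\pm\,\omega_g(\nu_P)$. By multilinearity we have
\begin{equation}\label{expand}
\omega_g(\nu_P)=\sum_{(y_1,\dots,y_r)\in Z_1\times\dots\times Z_r}\omega_g(\nu_{x_1},\nu_{y_1},\dots,\nu_{x_r},\nu_{y_r}).
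\end{equation}
By \eqref{normal}, a term is $\pm1$ if $U\cup\{y_1,\dots,y_r\}$ is in $\Gol$, and $0$ otherwise.\ps

Assume $g=8$, and consider the five octads $U\cup S$ containing $U$. None of the $4$-element sets $S$ is stable under $c$, so $c$ permutes them cyclically. Being disjoint, they each meet every $Z_i$ in one point. Thus \eqref{expand} has five nonzero terms, and they are equal since $c$ preserves $\omega_8$.\ps

Assume $g=12$. By \eqref{graphs}, the nonzero terms of \eqref{expand} are given by $y_j=(j,h_j)$, with $h$ one of the $18$ words of weight $6$ of $\Hex$. An element $m\in A$ sends the twelve vectors attached to $h$ to those attached to $mh$, up to a permutation of the six pairs. These terms are therefore equal, by Lemma \ref{hexa}.\ps

For $g=16$, identify forms with multivectors by the inner product, and consider the Hodge isometry $\ast:\bigwedge^8V\to\bigwedge^{16}V$. The form $\ast\,\omega_8$ is $\Mat$-invariant and satisfies \eqref{normal}, so it is $\pm\,\omega_{16}$. The lattices $\rmQ_8$ and $\rmQ_{16}$ are orthogonal and have the same covolume, so $\ast$ sends the exterior product of a basis of $\rmQ_8$ to $\pm\,u_1\wedge\dots\wedge u_{16}$. The case $g=8$ now gives $\omega_{16}(u)=\pm5$.
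\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}, assuming Proposition \ref{key}]
Let $u$ be a basis of $\rmQ_g$. For $\iota$ and $\gamma$ as in the proposition, we have $\omega_g(\iota u)=\omega_g(\gamma\iota u)=\omega_g(u)$. So \eqref{coeff} is equal to $\mathrm{n}_g\,\omega_g(u)=\pm\,\mathrm{n}_g\,\mathrm{e}_g$. Finally we have $\mathrm{n}_g>0$, as $\rmQ_g$ is a sublattice of $\Lambda$.
\end{proof}

\section{Embeddings of the lattices $\rmQ_g$}\label{secemb}

We now prove Proposition \ref{key}. For $g=24$ we take $\gamma=\iota^{-1}$. The cases $g=8$ and $g=12$ are treated together, using the following lemma.

\begin{lemm}\label{patterns}
Up to renumbering, the $r$-patterns form a single orbit under $\Mat$.
\end{lemm}

\begin{proof}
Consider first a $6$-pattern. The union of two of the $4$-element sets $\{x_i\}\cup Z_i$ is an octad, namely $O_i+O_j$. If we move the first of these sets to $T_1$, the others thus become the other columns, and after renumbering we have $\{x_j\}\cup Z_j=T_j$ for all $j$. Then $U$ is a graph $[h]$ and $O_1=T_1+[h]$, so $h$ is in $\Hex$ by \eqref{graphs}. Translating by $h$, we obtain $x_j=(j,0)$ for all $j$, which determines the pattern.\ps

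Consider now a $4$-pattern. We may assume $U=T_1$, and index the pairs by $a\in\F_4$ in such a way that $x_a=(1,a)$. The octad $O_a$ has three points in $T_1$. So it has an odd number of points in each of the five other columns, hence exactly one. By \eqref{graphs}, we have $\{x_a\}\cup Z_a=[h^a]$ for some $h^a\in\Hex$. These four graphs are disjoint, so that each map $\pi_j:a\mapsto h^a_j$ is a permutation of $\F_4$, with $\pi_1=\mathrm{id}$.

The even permutations of $\F_4$ are the $a\mapsto\lambda a+\mu$ and the odd ones are the $a\mapsto\lambda a^2+\mu$, with $\lambda\neq0$. Moreover $\sum_aa^k$ is $0,0,1,0$ for $k=1,2,3,4$. It follows that the two words
\[ \sum_{a\in\F_4}a^2\,h^a\qquad\text{and}\qquad\sum_{a\in\F_4}a\,h^a \]
of $\Hex$ have respective supports $\{j:\pi_j\text{ is even}\}$ and $\{j:\pi_j\text{ is odd}\}$. The first word is nonzero, so it has weight $\geq4$. The second has then weight $\leq2$, so it is zero. All the $\pi_j$ are thus affine, which means $h^a=ah+h^0$ with $h=h^1-h^0$ a word of weight $6$. After translating by $h^0$, the pattern is determined by $U=T_1$ and by the four graphs $[ah]$. We conclude by Lemma \ref{hexa}.
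\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $g=8,12$]
Let $P=(x_1,Z_1,\dots,x_r,Z_r)$ be the pattern of $c$, with $r=g/2$. The vectors
\[ 8\nu_{x_i},\qquad4\nu_{x_i}-4\nu_{x_1},\qquad w=\nu_\Omega-4\nu_{x_1},\qquad2\nu_{O_i} \]
satisfy (L1) and (L2) and are fixed by $c$. So they lie in $\sqrt8\,\rmQ_g$, and their images by $\iota$ satisfy (L1) and (L2) as well. We use them in turn, composing $\iota$ freely with elements of $\Co$.\ps

The vectors $\iota(\sqrt8\,\nu_{x_i})$ of $\Lambda$ have norm $8$ and are congruent modulo $2\Lambda$. By Fact \ref{frames}, we may assume $\iota(\nu_{x_i})=\pm\nu_{x'_i}$ for some $r$-element set $U'=\{x'_1,\dots,x'_r\}$. The vectors $z_i=\iota(\nu_{Z_i})$ are then supported on $\Omega\smallsetminus U'$. They are pairwise orthogonal and have norm $p$.\ps

The entries of $\iota(w)$ on $U'$ are odd, so all its entries are odd. After a sign change, allowed by (L2), they are all $\equiv1\bmod4$. On $U'$, this says $\iota(\nu_{x_i})=\nu_{x'_i}$ for all $i$. The $rp$ other entries are those of $z_1+\dots+z_r$, a vector of norm $rp$, so they are all equal to $1$:
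\begin{equation}\label{sumz}
z_1+\dots+z_r=\nu_{\Omega\smallsetminus U'}.
\end{equation}

The entries of $\iota(2\nu_{O_i})=2\nu_{U'\smallsetminus\{x'_i\}}+2z_i$ on $U'$ are even, so $z_i$ has integer entries by (L1). Let $Z'_i$ be the set where they are odd. By (L2), $(U'\smallsetminus\{x'_i\})\cup Z'_i$ is a nonempty word of $\Gol$, whence $|Z'_i|\geq8-(r-1)=p$. As $z_i$ has norm $p$, this word is an octad and $Z'_i$ is the support of $z_i$. By \eqref{sumz}, the $p$-element sets $Z'_i$ cover the $rp$ points of $\Omega\smallsetminus U'$. So they are disjoint, and we have $z_i=\nu_{Z'_i}$.\ps

We have shown $\iota(\nu_P)=\nu_{P'}$ for an $r$-pattern $P'$. By Lemma \ref{patterns}, we may assume that $P'$ is a renumbering of $P$. Then $\iota$ permutes the $r$ pairs $(\nu_{x_i},\nu_{Z_i})$, so it preserves $\rmQ_g\otimes\R$ and has determinant $1$. It maps $\rmQ_g$ into $\Lambda\cap(\rmQ_g\otimes\R)=\rmQ_g$, hence onto it.
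\end{proof}

For the remaining case $g=16$, the element $c$ has order $5$.

\begin{lemm}\label{order5}
Let $c'\in\Co$ be an element of order $5$ whose fixed lattice $L$ has rank $8$. Then $c'$ is conjugate in $\Co$ to a power of $c$.
\end{lemm}

\begin{proof}
As $L$ is primitive, $L/2L$ is an $8$-dimensional subspace of $\Lambda/2\Lambda$, fixed pointwise by $c'$. It is enough to show that it contains the class of a vector of norm $8$. Indeed, a conjugate of $c'$ then lies in $N$ by Fact \ref{frames}, and $\langle c\rangle$ is a Sylow $5$-subgroup of $N$.

The quadratic form $\frac{v\cdot v}{2}\bmod2$ vanishes on a $3$-dimensional subspace $I$ of $L/2L$. (If it vanishes on a subspace $J$ of dimension $\leq2$, it induces a form on $J^\perp/J$, which has dimension $\geq4$ and so has a nontrivial zero.) Assume that no class in $I$ contains a vector of norm $8$. By Fact \ref{frames}, each nonzero class in $I$ contains a vector of norm $4$. Let $x$ and $y$ be two such vectors, in distinct classes. Then $x\cdot y$ is even and $|x\cdot y|<4$, and we have $x\cdot y\neq0$ since $x+y$ does not have norm $8$. So $x\cdot y=\pm2$.

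Now lift a basis of $I$ to vectors $x,y,z$ of norm $4$, with signs chosen so that $x\cdot y=-2$. Then $x+y$ has norm $4$ as well, and the equality $z\cdot x+z\cdot y=z\cdot(x+y)$ reads $\pm2\pm2=\pm2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $g=16$]
Set $W=\rmQ_{16}\otimes\R=(c-1)V$. Let $c'$ be the isometry of $V$ equal to $\iota c\iota^{-1}$ on $\iota(W)$ and to the identity on $\iota(W)^\perp$. The orthogonal projection to $\iota(W)$ of any $v\in\Lambda$ has the form $\iota(y)$ with $y\in\rmQ_{16}^\sharp$. By Lemma \ref{residue} we have
\[ c'v-v=\iota(cy-y)\in\iota(\rmQ_{16})\subset\Lambda, \]
so $c'$ is in $\Co$. Lemma \ref{order5} provides $\gamma\in\Co$ and $1\leq k\leq4$ with $\gamma c'\gamma^{-1}=c^k$. The map $f=\gamma\circ\iota$ satisfies $fc=c^kf$ and $f(W)=\gamma(c'-1)V=(c^k-1)V=W$. It sends $\rmQ_{16}$ into $\Lambda\cap W=\rmQ_{16}$, so it is an automorphism of $\rmQ_{16}$.

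It remains to compute its determinant. The space $W$ is the orthogonal sum of four isomorphic representations of $\langle c\rangle$, the $i$-th of which consists of the vectors supported on $Z_i$ whose entries have sum $0$. In a suitable orthonormal basis of $W$, the matrix of $c$ is thus made of four equal diagonal blocks of size $4$. For $1\leq j\leq4$, the matrix $c^j-c^{-j}$ is skew-symmetric and invertible, and its Pfaffian is a fourth power, hence is positive. The relation $f(c-c^{-1})\,{}^t\!f=c^k-c^{-k}$ gives
\[ \det f\cdot\Pf(c-c^{-1})=\Pf(c^k-c^{-k}), \]
and therefore $\det f=1$.
\end{proof}

\section{Uniqueness of the lattices $\rmQ_g$}\label{secuniq}

Proposition \ref{key} shows that the sublattices of $\Lambda$ isometric to $\rmQ_g$ form one $\Co$-orbit. Every isometry $\sigma$ of $\rmQ_g$ has determinant $1$, since we have seen that $\omega_g(\sigma u)=\omega_g(u)\neq0$. We now deduce the characterization of $\rmQ_g$ which serves as its definition in the introduction and in \cite{CT}. Three classical results are needed.
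\begin{itemize}
\item[(a)] For an even lattice $L$ of rank $n$, the Gauss sum $\sum_{x\in\res L}e^{\pi i\,x\cdot x}$ is equal to $|\res L|^{1/2}e^{2\pi in/8}$ (Milgram, \cite[App.~4]{MH}). For $p$ odd, a nondegenerate quadratic form on $(\Z/p\Z)^r$ is determined up to isometry by its Gauss sum.
\item[(b)] The set $R$ of roots of an even unimodular lattice of rank $24$ satisfies $\sum_{\alpha\in R}(\alpha\cdot x)^2=\frac{|R|}{12}\,x\cdot x$ for all $x$ (Venkov, \cite[Ch.~18, \S 2]{splag}).
\item[(c)] If $R$ is empty, the lattice is isometric to $\Lambda$ (Conway, \cite[Ch.~12]{splag}).
\end{itemize}

\begin{prop}
Let $g$ be $8$, $12$ or $16$. An even lattice $M$ of rank $g$ without roots, whose discriminant group is isomorphic to that of $\rmQ_g$, is isometric to $\rmQ_g$.
\end{prop}

\begin{proof}
Set $k=24-g$. We first claim that every nonzero $y\in\rmQ_k^\sharp$ has norm $>k/12$. As $py$ is in $\rmQ_k$, we have $y\cdot y\in\frac2p\Z$. The value $2/p$ is excluded, as the reflection $x\mapsto x-(x\cdot y)\,py$ would be an isometry of $\rmQ_k$ of determinant $-1$. So $y\cdot y\geq4/p$, which proves the claim for $k=8$ and $12$. For $k=16$, the four vectors $y-c^jy$ with $1\leq j\leq4$ are nonzero elements of $\rmQ_{16}$ by Lemma \ref{residue}. Their norms add up to $10\,y\cdot y$, whence $y\cdot y\geq8/5>16/12$.\ps

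Let $M_0$ be the orthogonal of $\rmQ_k$ in $\Lambda$. Its discriminant form is opposite to that of $\rmQ_k$, and by (a) the same holds for $M$. The graph of an anti-isometry $\res M\to\res\rmQ_k$ defines an even unimodular lattice $L\subset M^\sharp\oplus\rmQ_k^\sharp$, in which $M$ is the orthogonal of $\rmQ_k$.

Assume that $L$ has roots. Their projections to $\rmQ_k^\sharp$ are nonzero, since $M$ has no root. Summing (b) over an orthonormal basis of $\rmQ_k\otimes\R$, we find that the mean norm of these projections is $k/12$, which contradicts the claim. So $L$ is isometric to $\Lambda$ by (c), and Proposition \ref{key} gives $M\simeq M_0$. This applies in particular to $\rmQ_g$, whence $M\simeq\rmQ_g$.
\end{proof}

\end{document}
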